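\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bv}{\mathbf v}
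\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\vol}{vol}

\title{Weighted orbital integrals via polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending work of Chaudouard, Y.-D.~Lu wrote every weighted orbital integral on
the Lie algebra of an inner form of a general linear group as an integral over an
induced orbit. He showed that this integral is a tempered distribution and that it
agrees with Arthur's definition by a limit. We give a short proof of both
statements. We deform the Jordan form into a sum of companion matrices. Arthur's
correcting factors are then determinants of the Chinese remainder isomorphism in
Newton bases. A single estimate, uniform along the deformation, gives both the
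convergence and the passage to the limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface}
Let $F$ be a local field of characteristic $0$ and let $G$ be the group of units
of a finite-dimensional semisimple $F$-algebra $\g$, for instance an inner form of
$\GL_n$. Let $L$ be a semistandard Levi subgroup, $Q\supseteq L$ a parabolic
subgroup and $Y\in\fl$. As long as the centralizer $G_Y$ lies in $L$, the weighted
orbital integral of a function $f$ on $\g$ is
\begin{equation}\label{eq:regular}
J_L^Q(Y,f)=|D^\g(Y)|^{1/2}\int_{G_Y\backslash G}f(x^{-1}Yx)\,v_L^Q(x)\,dx .
\end{equation}
At other points the weight $v_L^Q$ need not be a function on $G_Y\backslash G$.
Arthur \cite{Ar88} moves $Y$ by a small central element $A$ of $\fl$, cancels the
divergence with the help of larger Levi subgroups, and takes the limit
\begin{equation}\label{eq:limit}
\lim_{A\to0}\ \sum_{L\subseteq L'\subseteq Q} r_L^{L'}(A,Y)\,J_{L'}^Q(A+Y,f).
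\end{equation}

Chaudouard \cite{Ch17} showed that, for nilpotent $Y$ and $G=\GL_n$, this limit is
one integral over the induced orbit against an explicit weight. That formula plays
a central role in his recent computation of the unipotent terms of the trace
formula \cite{Ch26}. Lu \cite{Lu25} extended it to all $G$ and $Y$ as above, and to
Schwartz--Bruhat functions. The aim of this article is to give a simpler proof of
Lu's results.

\subsection{Main results}
Let $\fo$ be the $L$-conjugacy class of $Y$. It is induced from an elliptic element
$\sigma$ of the Lie algebra of a Levi subgroup $M\subseteq L$. Let
$X\in\Ind_L^G(\fo)$ be a matrix in Jordan form with semisimple part $\sigma$. For
each parabolic subgroup $P$ with Levi factor $M$, some permutation matrix $w_P$
commuting with $\sigma$ conjugates $X$ into $\sigma+\fn_P$. Replacing $H_P(g)$ by
$H_P(w_Pg)$ in Arthur's weight gives a function $v_{L,X}^Q(g)$, and one puts
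\begin{equation}\label{eq:def}
J_L^Q(\fo,f)=|D^\g(X)|^{1/2}\int_{G_X\backslash G}f(g^{-1}Xg)\,v_{L,X}^Q(g)\,dg .
\end{equation}
Full definitions are given in section \ref{sec:weight}. For $Z\in\g$, let $\br Z$
be $2$ plus the largest absolute value of a coordinate of $Z$ in a fixed $F$-basis.
Put $\|f\|_N=\sup_Z\br Z^N|f(Z)|$.

\begin{theorem}\label{thm:A}
The weight $v_{L,X}^Q$ is left invariant under $G_X$. There are constants $N$ and
$C$ such that, for every continuous $f$ with $\|f\|_N<\infty$, the integral
\eqref{eq:def} converges absolutely and $|J_L^Q(\fo,f)|\le C\|f\|_N$. In particular
$J_L^Q(\fo,-)$ is a tempered distribution.
\end{theorem}

The coefficients in \eqref{eq:limit} can be defined in two ways: directly in $G$,
as in \cite[\S5.4]{Lu25}, or through the centralizer of the semisimple part of $Y$,
as in \cite{Ar88}. We recall both in section \ref{sec:compare}, and denote the
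corresponding limits by $\widetilde J_L^Q(\fo,f)$ and $\widetilde J_L^Q[\fo,f]$.

\begin{theorem}\label{thm:B}
For the same functions $f$, both limits exist and
\[
J_L^Q(\fo,f)=\widetilde J_L^Q(\fo,f)=\widetilde J_L^Q[\fo,f].
\]
\end{theorem}

These are the two main theorems of \cite{Lu25}, where the first is stated for
Schwartz--Bruhat functions and the second for $f\in C_c^\infty(\g)$. The proof given
there has several stages. It classifies generalized Richardson parabolic subgroups
and computes the weight for adjacent pairs of them. It uses theorems of Ranga Rao
and Harish-Chandra for the convergence, and the normality of orbit closures to
extend maps between partial Grothendieck--Springer resolutions. Finally it reduces
the comparison to the nilpotent case by descent formulas. None of these stages is
needed here, and we use no result of \cite{Ch17} or \cite{Lu25}.

Our argument treats all orbits and all local fields of characteristic $0$ at once.
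A nilpotent Jordan block is multiplication by $T$ on $F[T]/(T^\ell)$. Replacing
$T^\ell$ by a product $\prod(T-a_i)$ deforms $X$ into a matrix $X(A)$, and Newton's
interpolation bases deform the permutations $w_P$. This gives a weight
$\omega(A,g)$ which is visibly continuous in $A$ and equals $v_{L,X}^Q(g)$ at $A=0$.
The main point is that, for regular $A$, it is \emph{exactly} Arthur's corrected
weight (proposition \ref{prop:key} and corollary \ref{cor:weight}). The proof is
the computation of a triangular determinant. What remains is a uniform
integrability estimate, which comes from Cramer's rule.

Several ingredients are borrowed. The family $H_P(w_Pg)$ is due to Chaudouard, and
in this generality to Lu. Sums of companion matrices are the classical way to
parametrize the sheets of $\mathfrak{gl}_n$; see \cite{Kr78}. Lemma
\ref{lem:cramer} follows Wasow's argument on holomorphically similar matrices
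\cite{Wa62}, and lemma \ref{lem:ss} is an instance of Kottwitz's norm descent
\cite[\S18]{Ko05}. Controlling the limit \eqref{eq:limit} by integrating logarithms
of polynomials is Arthur's idea \cite[\S\S6--7]{Ar88}. A moment estimate also
appears in Ladny's version of Arthur's construction over function fields
\cite{La26}. What we believe to be new is the identity of proposition
\ref{prop:key} and its use to prove both theorems together.

\subsection{Plan of the article}
Section \ref{sec:prelim} fixes notation and recalls the standard facts that we use.
Section \ref{sec:weight} defines the integral \eqref{eq:def} together with its
deformation. Section \ref{sec:tempered} contains the estimate and proves theorem
\ref{thm:A}. Section \ref{sec:compare} identifies Arthur's coefficients and proves
theorem \ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Groups and Lie algebras are identified with their sets of $F$-points, unless we use
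the word ``geometric''. The normalized absolute value $|\cdot|$ of $F$ is extended
to $\overline F$.

The group $G$ is a finite product of groups $\Aut_E(\cV)$, where $E$ is a
finite-dimensional division algebra over $F$ and $\cV$ is a right $E$-vector space
with a fixed basis. We use the notation of a single factor. In general $\cV$ is the
direct sum over the factors, and permutations, orderings and roots are taken inside
each factor. This class of groups is stable under passage to Levi subgroups and to
centralizers of semisimple elements. We write $\det$ for the determinant over $F$
on $\cV$, $D^\g$ for the Weyl discriminant, $W$ for the group of permutation
matrices, and $K\supseteq W$ for the standard maximal compact subgroup.

All Levi subgroups $M$ are semistandard: they stabilize a decomposition
$\cV=\bigoplus_{i\in I}\cV_i$ into coordinate subspaces, called \emph{blocks}. Let
$\cP(M)$ be the set of parabolic subgroups $P=MN_P$. Each of them corresponds to an
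ordering $<_P$ of the blocks, with $\fn_P=\bigoplus_{i<_Pj}\Hom_E(\cV_j,\cV_i)$.
The space $\fa_M$ consists of the elements $A=(a_i)_{i\in I}$ that act on $\cV_i$
by a scalar $a_i\in F$.

Put $\cA_M=\Hom(X^*(M),\mathbb R)$, and let $H_P(mnk)=H_M(m)\in\cA_M$ be the
Harish-Chandra map. Thus $H_P(pg)=H_P(p)+H_P(g)$ for $p\in P$. Define
$\varepsilon_i\in\cA_M$ by the rule that $H_M(m)=\log|t|\,\varepsilon_i$ when $m$
multiplies one basis vector of $\cV_i$ by $t\in F^\times$ and fixes the others. The
root $\alpha_{ij}(A)=a_i-a_j$ has coroot
$\alpha_{ij}^\vee=\varepsilon_i-\varepsilon_j$, and the set of roots of $P$ is
$\Sigma(P)=\{\alpha_{ij}:i<_Pj\}$.

\subsection{\texorpdfstring{$(G,M)$}{(G,M)}-families}
A family $\cY=(\cY_S)_{S\in\cP(L)}$ of points of $\cA_L$ is \emph{orthogonal} if
$\cY_S-\cY_{S'}\in\mathbb R\alpha^\vee$ whenever $S$ and $S'$ are adjacent along the
root $\alpha$. The basic example is $(-H_S(x))_S$. An orthogonal family for $L$
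projects to one for each $L'\supseteq L$. For a parabolic subgroup $Q\supseteq L'$
with Levi factor $L_Q$, put
\[
\bv_{L'}^Q(\cY)=\lim_{\lambda\to0}\ \sum_{S'\in\cP(L'),\ S'\subseteq Q}
e^{\lambda(\cY_{S'})}\,\theta_{S'}^Q(\lambda)^{-1}.
\]
Here $\theta_{S'}^Q(\lambda)$ is the product of the $\lambda(\alpha^\vee)$ over the
simple roots of $S'\cap L_Q$, divided by the covolume of the lattice spanned by
these coroots for a fixed $W$-invariant scalar product. Arthur's weight is
$v_{L'}^Q(x)=\bv_{L'}^Q((-H_S(x))_S)$. We need three facts from \cite[\S6]{Ar81}.
\begin{enumerate}
\item[(F1)] $\bv_{L'}^Q$ is a polynomial in $\cY$ of degree at most $\dim\cA_L$.
\item[(F2)] It does not change when the same vector is added to all the $\cY_S$.
\item[(F3)] Let $r$ be an orthogonal family such that $\bv_L^{Q'}(r)$ depends only
on the Levi factor $L'$ of $Q'$, and call this number $r_L^{L'}$. Then
$\bv_L^Q(r+\cY)=\sum_{L\subseteq L'\subseteq Q}r_L^{L'}\,\bv_{L'}^Q(\cY)$.
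\end{enumerate}

\subsection{Induced orbits}
Let $Y\in\fl$ and $S\in\cP(L)$. The induced orbit $\Ind_L^G(Y)$ is the geometric
orbit that meets $\mathrm{Ad}(L)Y+\fn_S$ in a dense subset. It does not depend on
$S$, and induction is transitive \cite{LS79,Bo81}. For our groups its $F$-points
form a single $G$-conjugacy class, which we denote in the same way.

We call $A\in\fa_L$ \emph{regular} for $Y$ if $\ad(A+Y)$ is invertible on $\g/\fl$,
or equivalently if $G_{A+Y}\subseteq L$. This condition depends only on the
semisimple part of $Y$ and defines a dense Zariski open subset of $\fa_L$. For
regular $A$, the map $n\mapsto n^{-1}(A+Y)n$ is a bijection from $N_S$ onto
$A+Y+\fn_S$ with constant Jacobian. The Iwasawa decomposition then gives the usual
formula
\begin{multline}\label{eq:iwasawa}
|D^\g(A+Y)|^{1/2}\int_{L_Y\backslash G}f(x^{-1}(A+Y)x)\,dx\\
=\gamma(S)\,|D^\fl(Y)|^{1/2}\int_{L_Y\backslash L}\int_{\fn_S}\int_K
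f\bigl(k^{-1}(A+l^{-1}Yl+V)k\bigr)\,dk\,dV\,dl,
\end{multline}
where $\gamma(S)>0$ depends only on the Haar measures.

\subsection{Jordan matrices}
Suppose that the basis of $\cV$ is partitioned into ordered subsets, called
\emph{cells}. Suppose that $\sigma\in\g$ preserves the span of each cell and makes
it a simple $E[\sigma]$-module. Two cells have the same \emph{type} if these
modules are isomorphic, and we then require $\sigma$ to have the same matrix on
both. Let $d_\tau$ be the number of vectors in a cell of type $\tau$, and $N_\tau$
the number of such cells. Then $\sigma$ is semisimple, and by Schur's lemma
\[
\g_\sigma=\prod_\tau\Mat_{N_\tau}(E_\tau)
\]
for certain division algebras $E_\tau$ over $F$. We shall define elements of
$\prod_\tau\Mat_{N_\tau}(F)\subseteq\g_\sigma$ by their effect on cells, as if the
cells were basis vectors. Let $W_\sigma\subseteq W$ be the group of permutations of
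cells that preserve types.

A \emph{Jordan matrix} is an element $\sigma+\nu$ of the following form: the cells
are arranged in \emph{chains}, each of a single type, and $\nu$ sends each cell to
the next one in its chain and the last one to $0$. By the Jordan normal form, every
conjugacy class contains a Jordan matrix, and we may prescribe the matrix used for
each isomorphism class of simple modules. Two Jordan matrices with the same
$\sigma$ are conjugate if and only if they have the same chain lengths in each
type.

A Levi subgroup $M$ is \emph{adapted} to $\sigma$ if each of its blocks $\cV_i$ is
spanned by cells of a single type $\tau(i)$. This says that $\sigma$ is elliptic in
$\fm$. Let $n_i$ be the number of cells in $\cV_i$, and number them. For a pair
$b=(\tau,p)$ with $p\ge1$, put
\[
I_b=\{i\in I:\ \tau(i)=\tau,\ n_i\ge p\},\qquad d_b=d_\tau .
\]
For $i\in I_b$, denote the $p$-th cell of $\cV_i$ by $(b,i)$. Given $P\in\cP(M)$,
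let $\nu_P\in\fn_P$ send $(b,i)$ to $(b,i')$, where $i'$ is the predecessor of $i$
in $I_b$ for $<_P$, and to $0$ if there is no predecessor. Then
\[
X_P=\sigma+\nu_P
\]
is a Jordan matrix with one chain of length $|I_b|$ for each non-empty $I_b$.

\section{The weighted orbital integral and its deformation}\label{sec:weight}

\subsection{A polynomial conjugating matrix}
Let $M$ be adapted to $\sigma$ and let $P\in\cP(M)$.

\begin{lemma}\label{lem:cramer}
There is a compact neighbourhood $\cN$ of $0$ in $\fa_M$ with the following
property. For each $x\in\g_{X_P}$ there is a map $\xi_x:\cN\times\fn_P\to\g$, which
is a polynomial in the second variable with coefficients continuous in the first,
such that
\[
(A+X_P)\,\xi_x(A,U)=\xi_x(A,U)\,(A+X_P+U),\qquad \xi_x(0,0)=x .
\]
Moreover $\xi_1(A,0)=1$ for all $A\in\cN$.
\end{lemma}

\begin{proof}
Consider the linear endomorphism $\Phi_{A,U}(y)=(A+X_P)y-y(A+X_P+U)$ of $\g$. If
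$A$ is regular for $\sigma$, all elements of $A+\sigma+\fn_P$ are conjugate to
$A+\sigma$, so $\ker\Phi_{A,U}$ has dimension $\dim\fm_\sigma$. The kernel
$\g_{X_P}$ of $\Phi_{0,0}$ has the same dimension. Indeed, the sets $I_b$ of a
given type $\tau$ are nested, so the part of $\g_{X_P}$ of type $\tau$ has dimension
\[
\sum_{b,b'}\min(|I_b|,|I_{b'}|)=\sum_{b,b'}|I_b\cap I_{b'}|=\sum_{\tau(i)=\tau}n_i^2
\]
over $E_\tau$. Since regular elements are dense, the rank of $\Phi_{A,U}$ is nowhere
larger than its rank at the origin.

Choose a minor $\delta(A,U)$ of $\Phi_{A,U}$ whose size is this rank and such that
$\delta(0,0)\ne0$. Where $\delta\neq0$, the kernel contains exactly one vector
$y(A,U)$ whose coordinates outside the columns of the minor are those of $x$. By
Cramer's rule $\delta y$ is a polynomial in $(A,U)$, and by density it lies in the
kernel everywhere. Choose $\cN$ on which $\delta(A,0)\ne0$, and put
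$\xi_x(A,U)=(\delta y)(A,U)/\delta(A,0)$. By uniqueness $y(0,0)=x$, and $y(A,0)=1$
when $x=1$.
\end{proof}

We take the same $\cN$ for all $P$, and write $\xi=\xi_1$ and
$\Delta_A(U)=\det\xi(A,U)$. The polynomials $\Delta_A$ have bounded degree and
satisfy $\Delta_A(0)=1$. Moreover
\begin{equation}\label{eq:conj}
A+X_P+U=\xi(A,U)^{-1}(A+X_P)\,\xi(A,U)\qquad\text{whenever }\Delta_A(U)\ne0 .
\end{equation}
In particular $A+X_P\in\Ind_M^G(A+\sigma)$ for all $A\in\cN$.

\subsection{The elements \texorpdfstring{$w_P$}{wP}}
From now on we fix $L$, $Q$ and a conjugacy class $\fo\subseteq\fl$.

\begin{definition}
A \emph{Jordan datum} for $(L,\fo)$ consists of a Jordan matrix $X=\sigma+\nu$ and
a Levi subgroup $M\subseteq L$ adapted to $\sigma$, such that
$\fo=\Ind_M^L(\sigma)$ and $X\in\Ind_M^G(\sigma)=\Ind_L^G(\fo)$.
\end{definition}

Such data exist. Take a Jordan matrix in $\fo$. Within each block of $L$ and each
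type, gather the last cells of the chains into one block of $M$, the next-to-last
cells into another, and so on. The matrix is then one of the matrices $X_P$ of the
group $L$. Hence $\fo=\Ind_M^L(\sigma)$, and any matrix $X_P$ of the group $G$ can
serve as $X$.

Fix an arbitrary Jordan datum. Since $X$ is conjugate to $X_P$, we can index its
chains by the pairs $b$, so that chain $b$ has the type of $b$ and has length
$|I_b|$.

\begin{lemma}\label{lem:wP}
For each $P\in\cP(M)$ there is $w_P\in W_\sigma$ with
$w_PXw_P^{-1}\in\sigma+\fn_P$. It is unique up to left multiplication by
$W_\sigma\cap M$.
\end{lemma}

\begin{proof}
A permutation conjugating $X$ to $X_P$ has the required property. Conversely, any
$w_P$ sends the successive cells of a chain into blocks that strictly decrease for
$<_P$. Chain $(\tau,1)$ has as many cells as there are blocks of type $\tau$, so its
image meets each of them. The remaining cells of type $\tau$ lie in the blocks
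indexed by $I_{(\tau,2)}$, so the image of chain $(\tau,2)$ meets each of those.
Continuing, the image of chain $b$ meets exactly the blocks indexed by $I_b$, in
decreasing order. This determines the block that contains the image of every cell.
\end{proof}

Thus $H_P(w_Pg)$ does not depend on the choice of $w_P$.

\subsection{Newton bases}
Identify the successive cells of chain $b$ of $X$ with the monomials
$1,T,\dots,T^{|I_b|-1}$. For $A=(a_i)\in\fa_M$, define $X(A)$ to be $\sigma$ plus
the operator that acts on chain $b$ as multiplication by $T$ on
\[
F[T]\Big/\prod_{i\in I_b}(T-a_i).
\]
Thus $X(0)=X$. For $P\in\cP(M)$, define $u_P(A)\in\g_\sigma$ by
\[
u_P(A):\ (b,i)\longmapsto\prod_{j\in I_b,\ j>_Pi}(T-a_j)\quad\text{in chain }b .
\]
For fixed $b$ these polynomials are monic of degrees $0,1,\dots,|I_b|-1$. Hence
$u_P(A)$ is invertible, and $u_P(A)^{\pm1}$ is polynomial in $A$. Multiplication by
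$T-a_i$ takes the image of $(b,i)$ to the image of its predecessor, or to $0$ if
there is none. Therefore
\begin{equation}\label{eq:newton}
u_P(A)^{-1}X(A)\,u_P(A)=A+X_P .
\end{equation}
At $A=0$ the matrix $u_P(0)$ lies in $W_\sigma$, so we may take $w_P=u_P(0)^{-1}$.

\subsection{Weights}
Fix $P_0\in\cP(M)$. For $S\in\cP(L)$ put $P_S=(P_0\cap L)N_S\in\cP(M)$. The
component of $X_{P_S}$ in $\fl$ is the Jordan matrix attached to $P_0\cap L$ in the
group $L$. It does not depend on $S$ and it belongs to $\Ind_M^L(\sigma)=\fo$. From
now on $Y$ denotes this element, and a regular element of $\fa_L$ is one that is
regular for $Y$. For $A\in\fa_L$ and $g\in G$, put
\[
R_S(A,g)=H_S\bigl(u_{P_S}(A)^{-1}g\bigr)\in\cA_L .
\]

We index the blocks of $L$ by letters $\mu,\kappa$. Let $\ell_{b\mu}$ be the number
of $i\in I_b$ such that $\cV_i$ lies in block $\mu$; the non-zero $\ell_{b\mu}$ are
the chain lengths of $Y$. For a root $\alpha=\alpha_{\mu\kappa}$ put
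\begin{equation}\label{eq:rho}
\rho_\alpha=\rho_{-\alpha}=\sum_b d_b\,\ell_{b\mu}\,\ell_{b\kappa}.
\end{equation}
If $\rho_\alpha\neq0$, the blocks $\mu$ and $\kappa$ contain cells of a common type,
and so $\alpha(A)\ne0$ for regular $A$. For such $A$ we can therefore define,
omitting the terms with $\rho_\alpha=0$,
\begin{equation}\label{eq:r}
r_S(A)=\frac12\sum_{\alpha\in\Sigma(S)}\rho_\alpha\log|\alpha(A)|\;\alpha^\vee .
\end{equation}
This is an orthogonal family. For $S$ contained in a parabolic subgroup $Q'$, the
roots of $N_{Q'}$ contribute a fixed vector. By (F2), the number
$\bv_L^{Q'}(r(A))$ depends only on the Levi factor $L'$ of $Q'$. We denote it by
$r_L^{L'}(A)$.

\begin{proposition}\label{prop:key}
Let $A\in\fa_L$ be regular. There are $c_A\in G$ and $C_A\in\cA_L$ such that
$c_AX(A)c_A^{-1}=A+Y$ and, for all $S\in\cP(L)$ and $g\in G$,
\begin{equation}\label{eq:key}
-R_S(A,g)=r_S(A)-H_S(c_Ag)+C_A .
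\end{equation}
\end{proposition}

\begin{proof}
Write $A=(a_\mu)$. For each $b$, the scalars $a_\mu$ with $\ell_{b\mu}>0$ are
distinct. The Chinese remainder theorem gives an isomorphism
\[
F[T]\Big/\prod_\mu(T-a_\mu)^{\ell_{b\mu}}\ \longrightarrow\
\bigoplus_\mu F[T]\big/(T-a_\mu)^{\ell_{b\mu}} .
\]
The source is chain $b$ of $X(A)$. We identify the summand $\mu$ with the span of
the cells $(b,i)$ that lie in block $\mu$, by letting $(b,i)$ correspond to
$(T-a_\mu)^h$, where $h$ is the number of these cells $(b,j)$ with $j>_{P_0}i$.
Multiplication by $T-a_\mu$ on this summand is then the nilpotent part of $Y$.
Taken together, these isomorphisms define $c_A\in G_\sigma$ with
$c_AX(A)c_A^{-1}=A+Y$.

With the same notation, $u_{P_S}(A)$ sends the cell $(b,i)$ to
\[
(T-a_\mu)^h\prod_{\kappa>_S\mu}(T-a_\kappa)^{\ell_{b\kappa}} .
\]
This polynomial vanishes in every summand $\kappa>_S\mu$. Hence
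$y=c_Au_{P_S}(A)$ belongs to $S$. On the summand $\mu$, the diagonal block of $y$ is
multiplication by $\prod_{\kappa>_S\mu}(T-a_\kappa)^{\ell_{b\kappa}}$. This operator
is triangular, and its $\ell_{b\mu}$ diagonal entries are all equal to
$\prod_{\kappa>_S\mu}(a_\mu-a_\kappa)^{\ell_{b\kappa}}$. Each cell contains $d_b$
basis vectors, so
\[
H_S(y)=\sum_{\mu<_S\kappa}\rho_{\alpha_{\mu\kappa}}\log|a_\mu-a_\kappa|\;\varepsilon_\mu .
\]
Now write
$\varepsilon_\mu=\frac12\alpha_{\mu\kappa}^\vee+\frac12(\varepsilon_\mu+\varepsilon_\kappa)$.
The first terms add up to $r_S(A)$. The second terms are symmetric in $\mu$ and
$\kappa$, so they add up to a vector $C_A$ that does not depend on $S$. Finally,
$H_S(c_Ag)=H_S(y)+R_S(A,g)$.
\end{proof}

By \eqref{eq:key} the family $(-R_S(A,g))_S$ is orthogonal for regular $A$, and by
continuity it is orthogonal for all $A\in\fa_L$. We can therefore define a
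continuous function on $\fa_L\times G$ by
\[
\omega(A,g)=\bv_L^Q\bigl((-R_S(A,g))_S\bigr).
\]
Taking $L=M$ and $A=0$ shows that the family $(-H_P(w_Pg))_{P\in\cP(M)}$ is
orthogonal. The weight $v_{L,X}^Q(g)$ is by definition the value of $\bv_L^Q$ on
this family. Since $R_S(0,g)$ is the projection of $H_{P_S}(w_{P_S}g)$, we have
\[
v_{L,X}^Q(g)=\omega(0,g).
\]

\begin{corollary}\label{cor:weight}
For regular $A\in\fa_L$,
\begin{equation}\label{eq:weight}
\omega(A,g)=\sum_{L\subseteq L'\subseteq Q}r_L^{L'}(A)\,v_{L'}^Q(c_Ag).
\end{equation}
If $A$ is regular or zero, $\omega(A,\cdot)$ is left invariant under $G_{X(A)}$.
\end{corollary}

\begin{proof}
The formula follows from \eqref{eq:key}, (F2) and (F3). By (F2), each $v_{L'}^Q$ is
left invariant under $L$. Since $c_AG_{X(A)}c_A^{-1}=G_{A+Y}\subseteq L$, this gives
the invariance for regular $A$.

Now let $h\in G_X$. Choose $P\in\cP(M)$ and put $x=w_Phw_P^{-1}\in\g_{X_P}$. By
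lemma \ref{lem:cramer} and \eqref{eq:newton}, the element
$h_A=u_P(A)\,\xi_x(A,0)\,u_P(A)^{-1}$ commutes with $X(A)$ and tends to $h$ as
$A\to0$. It is thus invertible for small $A$. It remains to let $A$ tend to $0$
through regular elements in the equality $\omega(A,h_Ag)=\omega(A,g)$.
\end{proof}

\subsection{Normalization of measures}\label{ss:measures}
Fix a Haar measure on $M_\sigma$. Let $\cO\simeq M_\sigma\backslash M$ be the
$M$-conjugacy class of $\sigma$, which is closed in $\fm$. Let $ds$ be
$|D^\fm(\sigma)|^{1/2}$ times the quotient measure on $\cO$. For $A\in\fa_M$ and
$P\in\cP(M)$, define a Radon measure on $\g$ by
\begin{equation}\label{eq:measure}
\Lambda_A(f)=\gamma(P)\int_{\cO}\int_{\fn_P}\int_K
f\bigl(k^{-1}(A+s+V)k\bigr)\,dk\,dV\,ds .
\end{equation}
For $f\in C_c(\g)$ this is continuous in $A$. When $A$ is regular for $\sigma$, it
is the normalized orbital integral at $A+\sigma$, by \eqref{eq:iwasawa}. Hence, for
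every $A$, the measure $\Lambda_A$ is $G$-invariant and independent of $P$.

For $A\in\cN$ it is carried by the class of $X(A)$, by \eqref{eq:conj} and
\eqref{eq:newton}. So there is a unique Haar measure on $G_{X(A)}$ such that
\[
\Lambda_A(f)=|D^\g(X(A))|^{1/2}\int_{G_{X(A)}\backslash G}f(g^{-1}X(A)g)\,dg .
\]
We use these measures, and their conjugates, in \eqref{eq:regular} and
\eqref{eq:def}. This is the normalization of \cite[\S3.6]{Lu25}, where the measure
on an induced class is defined as the limit of the measures on the nearby
semisimple classes.

For regular $A\in\fa_L\cap\cN$, the Haar measure obtained on $G_{A+Y}=L_Y$ does not
depend on $A$, as Arthur's definition requires. To see this, express the integral
over $L_Y\backslash L$ in \eqref{eq:iwasawa} by the measure $\Lambda_0$ of the group
$L$. Since $\fn_{P_S}=\fn_{P_0\cap L}\oplus\fn_S$, the result is $\Lambda_A(f)$
times a constant independent of $A$.

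\subsection{The local weighted orbital integral}
All the terms of \eqref{eq:def} are now defined, for an arbitrary Jordan datum.

\begin{remark}
The integral of \cite[\S3.11]{Lu25} is of this form. There $X=\sigma+\nu$ is a
particular Jordan matrix in $\Ind_L^G(\fo)$, called the standard representative.
The group $M$ is the Levi factor of a semistandard parabolic subgroup $P$ that is
minimal subject to $\nu\in\fn_P$, $X\in\mathfrak p$ and $X\in\Ind_P^G(\sigma)$. The
flag of $P$ consists of coordinate subspaces stable under $\sigma$, hence spanned by
cells. Separating the types within a block preserves the three conditions, so
minimality forces $M$ to be adapted. Lu's $w_P$ can be taken in $W_\sigma$
\cite[\S3.4]{Lu25}, and it is then the element of lemma \ref{lem:wP}.

Lu next chooses $w\in W$ such that $w^{-1}Mw\subseteq L$ and $\fo$ is induced from
$w^{-1}\sigma w$. Such a $w$ exists because Jordan data exist and because the chain
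lengths of $X$ determine the types and sizes of the blocks of $M$. He integrates
against the weight $v_{wLw^{-1},X}^{wQw^{-1}}$. The substitution $g\mapsto wg$ turns
his integral into \eqref{eq:def} for the Jordan datum $(w^{-1}Xw,\,w^{-1}Mw)$. Our
theorems therefore cover all of his choices.
\end{remark}

\section{Temperedness of the weighted orbital integral}\label{sec:tempered}

\subsection{Norms}
For $g\in G$ put $\|g\|=\br g+\br{g^{-1}}$, so that $\log\|g\|\ge1$. We write
$\phi\prec\psi$ if $\phi\le C\psi^C$ for a constant $C$ independent of all the
variables, including $A\in\cN$. We have $\|gh\|\prec\|g\|\,\|h\|$, and Cramer's rule
gives $\|g\|\prec\br g\,(1+|\det g|^{-1})$.

If $g=mnk$ is an Iwasawa decomposition, then $m^{\pm1}$ is the block diagonal part
of $(gk^{-1})^{\pm1}$. Hence $\|m\|\prec\|g\|$, and $H_S(g)=O(\log\|g\|)$. Put
$q=\dim\cA_L$. By (F1),
\begin{equation}\label{eq:logbound}
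|\omega(A,g)|\le C(\log\|g\|)^q\qquad(A\in\fa_L\cap\cN,\ g\in G).
\end{equation}

\subsection{Two lemmas on integrability}

\begin{lemma}\label{lem:ss}
There is a measurable map $m:\cO\to M$ with $s=m(s)^{-1}\sigma\,m(s)$ and
$\|m(s)\|\prec\br s$. Moreover $\int_\cO\br s^{-N}ds<\infty$ for large $N$.
\end{lemma}

\begin{proof}
Since $\ad\sigma$ is semisimple on $\fm$, there is $\phi\in F[T]$ such that
$\phi(\ad\sigma)$ is a projector onto its kernel. Put $\Psi_s(x)=\sigma x-xs$ for
$x\in\fm$, and $\pi_s=\phi(\Psi_s)$. The operator $\pi_s$ is polynomial in $s$. If
$s=m^{-1}\sigma m$ is a point of the geometric orbit, then
$\Psi_s(ym)=[\sigma,y]m$. So $\pi_s$ is a projector onto $\ker\Psi_s$, which
contains the invertible element $m$.

It follows that the polynomials $s\mapsto\det\pi_s(x)$, for $x\in\fm$, have no
common zero on the geometric orbit. This orbit is Zariski closed. By the
Nullstellensatz there are finitely many $x_j\in\fm$ and polynomials $h_j$ such that
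$\sum_jh_j(s)\det\pi_s(x_j)=1$ on $\cO$. Put $m(s)=\pi_s(x_j)$, where $j$ is the
first index that maximizes $|\det\pi_s(x_j)|$. Then $\sigma m(s)=m(s)s$ and
$|\det m(s)|^{-1}\prec\br s$. This proves the first assertion.

Let $\Omega_t=\{m\in M:\|m\|\le t\}$, with $t\geq 2$, and let $B$ be a compact
neighbourhood of $1$ in $M_\sigma$. The image of $\Omega_t$ in
$M_\sigma\backslash M$ has measure at most $\vol(B\Omega_t)/\vol(B)$. This is
$\prec t$, because the Haar measure of $M$ has density $\prec\|m\|$ with respect to
that of $\fm$. By the first assertion, $\{s\in\cO:\br s\le t\}$ has measure
$\prec t$. The second assertion follows.
\end{proof}

\begin{lemma}\label{lem:log}
Let $e,p\ge1$, and let $N$ be such that $\int_{\fn_P}\br U^{-N}dU<\infty$. Then
\[
\int_{\fn_P}\br U^{-N}\bigl(\log^+|h(U)|^{-1}\bigr)^p\,dU
\]
is bounded as $h$ runs over the polynomials of degree at most $e$ with $h(0)=1$.
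\end{lemma}

\begin{proof}
Let $\Omega=\{t\in F:1\le|t|\le2\}$. For $t\in\Omega$, the substitution
$U\mapsto U/t$ changes $\br U$ and $dU$ by bounded factors. After averaging over
$t$, it suffices to bound
\[
\int_\Omega\bigl(\log^+|h(U/t)|^{-1}\bigr)^p\,dt
\]
uniformly in $h$ and $U$. As a polynomial in $t$, the expression $t^eh(U/t)$ is
monic of degree $e$. Write it as $\prod_j(t-\zeta_j)$ with $\zeta_j\in\overline F$.
Then
\[
\log^+|h(U/t)|^{-1}\le e\log2+\sum_j\log^+|t-\zeta_j|^{-1}\qquad(t\in\Omega).
\]
For any $\zeta\in\overline F$, the set $\{t\in F:|t-\zeta|<\epsilon\}$ has diameter
at most $4\epsilon$, hence measure at most $C\epsilon$. So
$\int_F(\log^+|t-\zeta|^{-1})^p\,dt$ is bounded independently of $\zeta$.
\end{proof}

\subsection{The uniform estimate}
Fix $P\in\cP(M)$. For $z=(s,V,k)\in\cO\times\fn_P\times K$, put
$dz=\gamma(P)\,dk\,dV\,ds$ and $\br z=\br s\br V$. For $A\in\cN$, put
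\[
Z_A(z)=k^{-1}(A+s+V)k,\qquad U=m(s)Vm(s)^{-1}-\nu_P,\qquad
g_A(z)=u_P(A)\,\xi(A,U)\,m(s)\,k .
\]
The element $g_A(z)$ is invertible when $\Delta_A(U)\ne0$, which is the case for
almost all $z$. By \eqref{eq:conj} and \eqref{eq:newton}, we then have
\begin{equation}\label{eq:section}
g_A(z)^{-1}X(A)\,g_A(z)=Z_A(z).
\end{equation}

\begin{proposition}\label{prop:moment}
For every $p\ge1$ there is $N$ such that
\[
\sup_{A\in\cN}\int\br z^{-N}\bigl(\log\|g_A(z)\|\bigr)^p\,dz<\infty .
\]
\end{proposition}

\begin{proof}
By lemma \ref{lem:ss}, $\|m(s)\|\prec\br z$. Hence $\br U\prec\br z$, and for fixed
$s$ the Jacobian $dV/dU$ is $\prec\br z$. It also follows that
$\|g_A(z)\|\prec\br z\,(1+|\Delta_A(U)|^{-1})$, whence
\[
(\log\|g_A(z)\|)^p\le C\br z\,\Bigl(1+\bigl(\log^+|\Delta_A(U)|^{-1}\bigr)^p\Bigr).
\]
Given $N'$, we have $\br z^{1-N}dV\le C\br s^{-N'}\br U^{-N'}dU$ for $N$ large
enough. The integral in the statement is therefore at most
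\[
C\int_\cO\br s^{-N'}ds\ \int_{\fn_P}\br U^{-N'}
\Bigl(1+\bigl(\log^+|\Delta_A(U)|^{-1}\bigr)^p\Bigr)dU .
\]
Since $\Delta_A(0)=1$, lemmas \ref{lem:ss} and \ref{lem:log} bound this
independently of $A$ when $N'$ is large.
\end{proof}

\begin{theorem}\label{thm:main}
There are $N$ and $C$ with the following property. Let $f$ be continuous with
$\|f\|_N<\infty$, and let $A\in\fa_L\cap\cN$ be regular or zero. Then the integral
\[
\cJ(A,f)=|D^\g(X(A))|^{1/2}\int_{G_{X(A)}\backslash G}f(g^{-1}X(A)g)\,\omega(A,g)\,dg
\]
converges absolutely and $|\cJ(A,f)|\le C\|f\|_N$. Moreover $\cJ(A,f)$ tends to
$\cJ(0,f)$ as $A$ tends to $0$ through regular elements.
\end{theorem}

\begin{proof}
By corollary \ref{cor:weight}, the integrand is a function on the class of $X(A)$.
By \eqref{eq:measure} and \eqref{eq:section},
\[
\cJ(A,f)=\int\varphi_A(z)\,dz,\qquad
\varphi_A(z)=f(Z_A(z))\,\omega(A,g_A(z)),
\]
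and similarly with absolute values. Let $N_1$ be the exponent given by proposition
\ref{prop:moment} for $p=2q$. The measure $\br z^{-N_1}dz$ is then finite. Since $K$
and $\cN$ are compact and $\fm\cap\fn_P=0$, we have $\br z\prec\br{Z_A(z)}$. For $N$
large enough, \eqref{eq:logbound} therefore gives
\[
\br z^{N_1}|\varphi_A(z)|\le C\|f\|_N\,(\log\|g_A(z)\|)^q .
\]
So the functions $\br z^{N_1}\varphi_A$ have norm at most $C\|f\|_N$ in $L^2$ of the
finite measure $\br z^{-N_1}dz$. The Cauchy--Schwarz inequality gives the absolute
convergence and the bound.

Now let $A\to0$. At every $z$ with $\Delta_0(U)\ne0$, the element $g_A(z)$ tends to
$g_0(z)$ in $G$. As $f$ and $\omega$ are continuous, $\varphi_A\to\varphi_0$ almost
everywhere. On a finite measure space, a sequence that is bounded in $L^2$ and
converges almost everywhere converges in $L^1$, by Vitali's theorem. Hence
$\int\varphi_A\,dz\to\int\varphi_0\,dz$.
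\end{proof}

Since $\cJ(0,f)=J_L^Q(\fo,f)$, theorem \ref{thm:A} follows from corollary
\ref{cor:weight} and theorem \ref{thm:main}.

\section{Comparison with Arthur's definition}\label{sec:compare}

It remains to check that the explicit numbers $r_L^{L'}(A)$ are the coefficients
that occur in \eqref{eq:limit}.

\subsection{The coefficients defined directly}
Let $\alpha$ be a root of $\fa_L$. Let $L_\alpha$ be the Levi subgroup obtained from
$L$ by merging the two blocks that $\alpha$ involves. Let $S$ and $\overline S$ be
the parabolic subgroups of $L_\alpha$ with Levi factor $L$ and with roots $\alpha$
and $-\alpha$ respectively. For regular $A$, for $Y'\in\fo$ and for
$V\in\fn_{\overline S}$, define $n\in N_{\overline S}$ by
\[
n^{-1}(A+Y')\,n=A+Y'+V .
\]
The entries of $n$ are rational functions of $\alpha(A)$. The number
$\rho(\alpha,\fo)$ of \cite[\S5.4]{Lu25}, which for nilpotent $\fo$ is the Lie
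algebra version of Arthur's \cite[\S3]{Ar88}, measures their pole at $0$. It is the
unique real number such that
\begin{equation}\label{eq:defrho}
\rho(\alpha,\fo)\log|\alpha(A)|\;\alpha^\vee-H_S(n)
\end{equation}
has a finite limit as $A\to0$, for $(Y',V)$ in general position. Being a pole
order, it does not depend on the maximal compact subgroup. The coefficients that
define $\widetilde J_L^Q(\fo,f)$ come from the family \eqref{eq:r} with
$\rho(\alpha,\fo)$ in place of $\rho_\alpha$.

\begin{proposition}\label{prop:rho}
We have $\rho(\alpha,\fo)=\rho_\alpha$.
\end{proposition}

\begin{proof}
Neither number changes if $G$ is replaced by $L_\alpha$, so we assume $G=L_\alpha$.
Write $Y'=l^{-1}Yl$ with $l\in L$. Put $P=P_{\overline S}$ and
$U=Y+lVl^{-1}-X_P$. The map $V\mapsto U$ is an affine bijection of
$\fn_{\overline S}$, and $\Delta_0(0)=1$. So for each $Y'$ we have $\Delta_0(U)\ne0$
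for all $V$ in a dense Zariski open set. For such $V$, the element
$g_A=u_P(A)\,\xi(A,U)\,l$ tends to an invertible element $g_0$, and for small $A$
\[
(c_Ag_A)^{-1}(A+Y)(c_Ag_A)=A+Y'+V=(ln)^{-1}(A+Y)(ln).
\]
Since $G_{A+Y}\subseteq L$, we get $c_Ag_A\in Ln$. As $H_{\overline S}(n)=0$, this
implies
\[
H_S(n)=H_S(c_Ag_A)-H_{\overline S}(c_Ag_A).
\]
Now subtract the identities \eqref{eq:key} for $S$ and $\overline S$. We obtain
\[
\rho_\alpha\log|\alpha(A)|\;\alpha^\vee-H_S(n)=R_{\overline S}(A,g_A)-R_S(A,g_A).
\]
The right-hand side tends to $R_{\overline S}(0,g_0)-R_S(0,g_0)$.
\end{proof}

\subsection{The coefficients defined by semisimple descent}
Write $Y=\sigma+Y_{\mathrm n}$ for the Jordan decomposition. The coefficients that
define $\widetilde J_L^Q[\fo,f]$ come from the family
\[
r_S[A]=\frac12\sum_{\beta\in\Sigma(S_\sigma)}\rho(\beta,Y_{\mathrm n})\log|\beta(A)|\;\beta^\vee_L
\qquad(S\in\cP(L)).
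\]
Here $\beta$ runs over the roots of the parabolic subgroup $S_\sigma$ of $G_\sigma$.
The number $\rho(\beta,Y_{\mathrm n})$ is defined by \eqref{eq:defrho} in the group
$G_\sigma$, and $\beta_L^\vee$ is the image of $\beta^\vee$ under
$\cA_{L_\sigma}\to\cA_L$. We follow the normalization of \cite[\S5]{Ar88}; the
factor $\frac12$ is missing from the corresponding display in \cite[\S5.5]{Lu25}.

\begin{proposition}\label{prop:descent}
For regular $A$ we have $r_S[A]=r_S(A)$.
\end{proposition}

\begin{proof}
In $G_\sigma=\prod_\tau\GL_{N_\tau}(E_\tau)$ each cell is a single basis vector, and
$Y_{\mathrm n}$ is a Jordan matrix with the same chains as $Y$. A root
$\beta\in\Sigma(S_\sigma)$ is given by a root $\alpha=\alpha_{\mu\kappa}\in\Sigma(S)$
together with a type $\tau$ that occurs in both blocks $\mu$ and $\kappa$. We have
$\beta(A)=\alpha(A)$ and $\beta_L^\vee=d_\tau\alpha^\vee$. Proposition
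\ref{prop:rho}, applied to $G_\sigma$, gives
\[
\rho(\beta,Y_{\mathrm n})=\sum_{b\text{ of type }\tau}\ell_{b\mu}\,\ell_{b\kappa}.
\]
Multiplying by $d_\tau$ and summing over $\tau$ gives $\rho_\alpha$, by
\eqref{eq:rho}.
\end{proof}

\subsection{Comparison}

\begin{proof}[Proof of theorem \ref{thm:B}]
The sum in \eqref{eq:limit} depends only on the class $\fo$, so we may use the
element $Y$ chosen in section \ref{sec:weight}. By propositions \ref{prop:rho} and
\ref{prop:descent}, its coefficients are the numbers $r_L^{L'}(A)$ in both
definitions.

Let $A\in\fa_L\cap\cN$ be regular, and substitute $x=c_Ag$ in each integral
$J_{L'}^Q(A+Y,f)$. The function $v_{L'}^Q(c_Ag)$ is left invariant under $G_{X(A)}$
and satisfies the bound \eqref{eq:logbound}, with a constant depending on $A$. The
first part of the proof of theorem \ref{thm:main} therefore shows that each of
these integrals converges absolutely. By \eqref{eq:weight},
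\[
\sum_{L\subseteq L'\subseteq Q}r_L^{L'}(A)\,J_{L'}^Q(A+Y,f)=\cJ(A,f).
\]
By theorem \ref{thm:main}, the right-hand side tends to $\cJ(0,f)=J_L^Q(\fo,f)$ as
$A\to0$.
\end{proof}

\end{document}
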